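\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\N{{\mathbb N}}
\newcommand\ZqN{\Z[q]^{\N}}
\newcommand\RqS{R[q]^{S}}
\newcommand\RqM{R[q]^{M}}

\begin{document}

\title[Uniqueness in cyclotomic completions]
{Uniqueness in cyclotomic completions by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro proved that an element of the ring
$\ZqN=\varprojlim_n\Z[q]/((1-q)\cdots(1-q^n))$ is determined by its power
series expansion at a single root of unity, and also by its values at
infinitely many roots of unity of prime power order.  We give a short proof
of these theorems and of their generalizations to cyclotomic completions over
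other rings.  An element of a completion is treated as a family of polynomial
remainders.  The results then come from one lemma, which says when a factor
of the divisor can be exchanged for another without making the remainder
zero.  The coefficient ring is never completed, and no power series is
re-expanded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the Habiro ring
\[
  \ZqN=\varprojlim_{n}\Z[q]/((q)_n),\qquad (q)_n=(1-q)(1-q^2)\cdots(1-q^n).
\]
It contains Kontsevich's series $\sum_n(q)_n$, studied by Zagier
\cite{Zagier}, and the unified Witten-Reshetikhin-Turaev invariants of
integral homology spheres \cite{H2}.  Its elements have a value and a power
series expansion at every root of unity.  The main result of Habiro's paper
\cite{H} is that one such expansion, or a suitable infinite set of values,
determines the element.  Our purpose is to simplify the proof.

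We work in the generality of \cite{H}.  Let $R$ be a commutative ring, let
$S$ be a subset of $\N=\{1,2,\ldots\}$, and write $\Phi_n$ for the $n$th
cyclotomic polynomial.  The {\em cyclotomic completion} is
\[
  \RqS=\varprojlim_F R[q]/(F),
\]
where $F$ ranges over the finite products of the $\Phi_n$ with $n\in S$,
repetitions allowed.  Call $m,n\in\N$ {\em adjacent} over $R$ if $m=n$, or if
$m/n=p^e$ with $e\in\Z$ and $p$ a prime such that $\bigcap_jp^jR=0$.  This
makes $S$ a graph.  Habiro's theorems give conditions on this graph and on
$R$ under which the natural homomorphisms
\begin{align*}
  \rho^R_{S,S'}&\colon\RqS\to R[q]^{S'} &&(S'\subset S),\\
  \sigma^R_{S,\zeta}&\colon\RqS\to R[\zeta][[q-\zeta]]
     &&(\zeta\text{ a root of unity with order in }S),\\
  \tau^R_{S,T}&\colon\RqS\to\textstyle\prod_{m\in T}R[q]/(\Phi_m)
     &&(T\subset S)
\end{align*}
are injective \cite[Theorems 4.2, 5.4 and 6.1]{H}.  They are proved below,
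with the same hypotheses, as Theorems \ref{thm:rho}, \ref{thm:sigma} and
\ref{thm:tau}.  (Numbers in \cite{H} refer to the arXiv version of September
2002.)

The original proof rests on the theory developed in \cite[Section 3]{H}.
There one embeds $R$ in an adic completion and compares iterated inverse
limits over the larger ring.  One then writes the completion of $R[q]$ as a
limit over a cofinal directed family of subsets, and adjoins one polynomial
at a time, first to a finite set and then to an infinite one.  This theory
was adapted to other rings in \cite{Le,BBL}.  According to \cite{H}, the case
of the expansion of $\ZqN$ at $q=1$ was also obtained by Vogel.  For $R=\Z$,
Garoufalidis, Scholze, Wheeler and Zagier \cite[Section 1.3]{GSWZ} explain
the uniqueness by re-expanding the series at one root of unity around
another, over $p$-adic completions of rings of cyclotomic integers; see also
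\cite{GW,FZ}.

The proof given here uses polynomial division instead.  An element $a$ of the
completion has a remainder $a_F$ on division by each $F$, and we say that $F$
{\em detects} $a$ if $a_F\ne0$.  Lemma~\ref{lem:exchange} allows one factor
of a detecting polynomial to be exchanged while the others are left alone.
Suppose, for instance, that $\Phi_6$ detects $a\in\ZqN$.  Reducing modulo a
large power of $3$ shows that a power of $\Phi_2$ detects $a$.  Reducing
modulo a large power of $2$ then shows that a power of $\Phi_1=q-1$ detects
$a$, so the expansion of $a$ at $1$ is not zero.  In general, finitely many
exchanges do the work of the adic completions, iterated limits and directed
families mentioned above.  The theorem on values needs just one more
exchange.

For $\ZqN$ there is a second simplification.  If one uses the binomials
$q^m-\zeta^m$ in place of cyclotomic polynomials, the expansion at an
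arbitrary root of unity $\zeta$ is reached directly, with no passage through
the conjugates of $\zeta$ (Corollary~\ref{cor:Z}).

The arithmetic input in the general case is Habiro's.  We take from \cite{H}
the relation $\Rightarrow$ between monic polynomials, the use of the
classical congruence \eqref{eq:cong}, the factorization of
$\sigma^R_{S,\zeta}$ and the paths between primitive roots in
Section~\ref{sec:expansions}, and the idea in Section~\ref{sec:values} of
testing a coefficient for divisibility by many primes.  No result of \cite{H}
is assumed.

After the conventions of Section~\ref{sec:prelim},
Section~\ref{sec:monic} proves the exchange lemma and completes the proof for
expansions of $\ZqN$.  Sections \ref{sec:rho}, \ref{sec:expansions} and
\ref{sec:values} treat $\rho$, $\sigma$ and $\tau$ in turn.
Section~\ref{sec:remarks} is not needed for the proofs.  It shows in
particular that the variant \cite[Theorem 6.3]{H} of the theorem on values,
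which we prove for $\ZqN$, needs further hypotheses for general $R$ and $S$.

\section{Preliminaries}
\label{sec:prelim}

All rings are commutative with $1$.  We ignore the zero ring, over which
every completion is zero.  For an ideal $I$ of $R$, the ring $R$ is
{\em $I$-adically separated} if $\bigcap_jI^j=0$.  A statement about
polynomials in $R[q]$ holds {\em modulo $I$} if it holds for their images in
$(R/I)[q]$.

If $F\in R[q]$ is monic, then each polynomial in $R[q]$ has a unique
remainder of degree less than $\deg F$ on division by $F$.  By uniqueness,
taking remainders commutes with reducing modulo an ideal of $R$, and with
enlarging $R$.

\section{Remainders in monic completions}
\label{sec:monic}

\subsection{The exchange lemma}

Let $M$ be a set of monic polynomials in $R[q]$.  Let $M^*$ be the set of
finite products of elements of $M$, including $1$, and put
$\RqM=\varprojlim_{F\in M^*}R[q]/(F)$.  Concretely, an element $a\in\RqM$ is
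a family of polynomials $(a_F)_{F\in M^*}$ such that
\begin{equation}
  \label{eq:family}
  a_F\text{ is the remainder of $a_G$ on division by $F$, whenever }F\mid G.
\end{equation}
In particular $\RqM\subset B[q]^M$ if $R$ is a subring of $B$.  We say that
$F$ {\em detects} $a$ if $a_F\neq0$.

\begin{lemma}
  \label{lem:exchange}
  Let $a\in\RqM$, let $f,g,h\in M^*$, and let $J$ be an ideal of $R$.  If
  $g$ divides $f$ modulo $J$, and $a_{gh}$ is nonzero modulo $J$, then $fh$
  detects $a$.
\end{lemma}

\begin{proof}
  Suppose that $a_{fh}=0$.  By \eqref{eq:family}, the polynomial $a_{fgh}$ is
  divisible by $fh$.  Modulo $J$ it is therefore divisible by $gh$, so its
  remainder $a_{gh}$ is zero modulo $J$.
\end{proof}

\subsection{Restriction to a subset}

For monic $f,g\in R[q]$, write $f\Rightarrow g$ if $g$ divides a power of $f$
modulo some ideal $I$ for which $R$ is $I$-adically separated.  The next
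statement is \cite[Theorem 3.4]{H}.

\begin{theorem}
  \label{thm:monic}
  Let $M'\subset M$.  Suppose that every $g\in M$ is the end of a chain
  $f_0\Rightarrow f_1\Rightarrow\cdots\Rightarrow f_r=g$ in $M$ with
  $f_0\in M'$ and $r\ge0$.  Then every nonzero $a\in\RqM$ is detected by a
  product of elements of $M'$.  Equivalently, $\RqM\to R[q]^{M'}$ is
  injective.
\end{theorem}

\begin{proof}
  Let $f\Rightarrow g$ in $M$, say $f^d\in(g)+I[q]$, and suppose that $gh$
  detects $a$, where $h\in M^*$.  Choose $i$ such that $a_{gh}$ is nonzero
  modulo $I^i$.  Since $f^{di}\in(g)+I^i[q]$, Lemma~\ref{lem:exchange} shows
  that $f^{di}h$ detects $a$.

  Call the least length $r$ of a chain for $g$ the depth of $g$.  We have
  shown that, in a product that detects $a$, any factor of positive depth can
  be exchanged for finitely many factors of smaller depth.  Start with any
  product that detects $a$, and exchange its deepest factors one by one.
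  This lowers the largest depth.  Repeat until all factors have depth $0$,
  that is, lie in $M'$.
\end{proof}

\subsection{The ring $\ZqN$}

\begin{corollary}
  \label{cor:Z}
  For every root of unity $\zeta$, the expansion map
  $\ZqN\to\Z[\zeta][[q-\zeta]]$ is injective.
\end{corollary}

\begin{proof}
  Let $B=\Z[\zeta]$ and $M=\{q^m-\zeta^m\mid m\in\N\}$, and let $n$ be the
  order of $\zeta$.  Both $q^m-\zeta^m$ and $\Phi_m$ divide $q^{mn}-1$, which
  lies in $M$ and is a product of cyclotomic polynomials.  Hence
  $\ZqN\subset B[q]^\N=B[q]^M$.  For each prime $p$, the free abelian group
  $B$ is $p$-adically separated, and
  \[
    (q^m-\zeta^m)^p\equiv q^{pm}-\zeta^{pm}\pmod p.
  \]
  So $q^m-\zeta^m\Rightarrow q^{pm}-\zeta^{pm}$, and
  Theorem~\ref{thm:monic} applies with $M'=\{q-\zeta\}$.
\end{proof}

\section{Injectivity of $\rho^R_{S,S'}$}
\label{sec:rho}

Let $p$ be a prime.  Comparing roots shows that $\Phi_n(q^p)$ equals
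$\Phi_{pn}$ if $p\mid n$, and $\Phi_{pn}\Phi_n$ otherwise.  Since
$\Phi_n(q^p)\equiv\Phi_n^p\pmod p$, the polynomial $\Phi_{pn}$ is congruent
to $\Phi_n^p$ or to $\Phi_n^{p-1}$.  Thus for every $e\ge0$ there is $d\ge1$
with
\begin{equation}
  \label{eq:cong}
  \Phi_{p^en}\equiv\Phi_n^d\pmod p.
\end{equation}

\begin{theorem}
  \label{thm:rho}
  Let $R$ be any ring, and let $S'\subset S\subset\N$.  If $S'$ meets every
  connected component of the graph $S$, then
  $\rho^R_{S,S'}\colon\RqS\to R[q]^{S'}$ is injective.

  In particular, $\ZqN$ embeds in $\Z[q]^{S'}$ whenever $S'\neq\emptyset$.
\end{theorem}

\begin{proof}
  By \eqref{eq:cong}, each of $\Phi_n$ and $\Phi_{p^en}$ divides a power of
  the other modulo $p$.  So $\Phi_m\Rightarrow\Phi_n$ whenever $m$ and $n$
  are adjacent, and Theorem~\ref{thm:monic} applies.  Over $\Z$ the graph
  $\N$ is connected, since $n$ is adjacent to $pn$ for every prime $p$.
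\end{proof}

\section{Expansions at roots of unity}
\label{sec:expansions}

\begin{theorem}
  \label{thm:sigma}
  Let $R$ be an integral domain of characteristic $0$ with fraction field
  $K$.  Let $S\subset\N$ be connected over $R$, and let $\zeta\in\bar K$ be a
  root of unity of order $n\in S$.  Suppose that $R$ is $p$-adically
  separated for every odd prime $p\mid n$, and for $p=2$ if $4\mid n$.  Then
  $\sigma^R_{S,\zeta}\colon\RqS\to R[\zeta][[q-\zeta]]$ is injective.

  In particular, under these hypotheses $\RqS$ is an integral domain.
\end{theorem}

\begin{proof}
  Let $B=R[\zeta]$, and let $L=\{q-\zeta^u\mid u\in(\Z/n)^\times\}$ be the
  set of linear factors of $\Phi_n$.  Theorem~\ref{thm:rho} embeds $\RqS$ in
  $R[q]^{\{\Phi_n\}}\subset B[q]^{\{\Phi_n\}}=B[q]^L$.  By
  Theorem~\ref{thm:monic}, it remains to find a chain in $L$ from $q-\zeta$
  to each $q-\zeta^u$.

  Write $(\Z/n)^\times=\prod(\Z/p^e)^\times$, where $n=\prod p^e$, and pass
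  from $1$ to $u$ by changing one coordinate at a time.  A change in the
  coordinate at $p$ replaces a primitive root $\xi$ by a primitive root
  $\eta$ with $\xi^{p^e}=\eta^{p^e}$, so that
  \[
    (q-\xi)^{p^e}\equiv(q-\eta)^{p^e}\pmod p.
  \]
  No change occurs if $p^e=2$, so $R$ is $p$-adically separated.  The same
  holds for $B$: it is a finitely generated $R$-submodule of the $K$-vector
  space $K(\zeta)$, and clearing denominators embeds it in a free $R$-module.
  Hence $q-\xi\Rightarrow q-\eta$ over $B$.
\end{proof}

\section{Values at roots of unity}
\label{sec:values}

In this section $R$ is a subring of the field $\bar\Q$ of algebraic numbers.
The following lemma is obvious for $R=\Z$.

\begin{lemma}
  \label{lem:primes}
  For every nonzero $c\in R$ there is $s\ge1$ such that
  $c\notin p_1\cdots p_sR$ whenever $p_1,\ldots,p_s$ are prime numbers, not
  necessarily distinct, that are not units in $R$.
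\end{lemma}

\begin{proof}
  The number $c$ is a root of an integer polynomial with constant term
  $N\neq0$, so $N\in cR$.  Take $s$ with $2^s>|N|$.  If
  $c\in p_1\cdots p_sR$, then $R$ contains the fraction $N/(p_1\cdots p_s)$,
  whose reduced denominator $v$ is greater than $1$.  B\'ezout's identity
  gives $1/v\in R$, so some $p_i$ is a unit.
\end{proof}

\begin{theorem}
  \label{thm:tau}
  Let $S\subset\N$ be connected over $R$, and let $T\subset S$ contain
  infinitely many elements adjacent to some fixed $n\in S$.  Then
  $\tau^R_{S,T}\colon\RqS\to\prod_{m\in T}R[q]/(\Phi_m)$ is injective.

  In particular, $\tau^R_{\N,T}$ is injective if $R$ consists of algebraic
  integers and $T$ contains infinitely many prime powers.
\end{theorem}

\begin{proof}
  Let $a\in\RqS$ be nonzero.  By Theorem~\ref{thm:rho} there is a least
  $k\ge1$ such that $\Phi_n^k$ detects $a$.  Let $c$ be a nonzero coefficient
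  of $a_{\Phi_n^k}$, and take $s$ as in Lemma~\ref{lem:primes}.  Since $n$
  has only finitely many divisors, $T$ contains distinct numbers
  $m_i=p_i^{e_i}n$, $1\le i\le s$, where $e_i\ge1$ and $p_i$ is a prime that
  is not a unit in $R$.  By \eqref{eq:cong} we have
  $\Phi_{m_i}\in(\Phi_n,p_i)$, so $\Phi_n$ divides
  $\Phi_{m_1}\cdots\Phi_{m_s}$ modulo $J=p_1\cdots p_sR$.  As $c\notin J$,
  Lemma~\ref{lem:exchange} shows that $a$ is detected by
  \[
    F=\Phi_{m_1}\cdots\Phi_{m_s}\cdot\Phi_n^{k-1}.
  \]
  These $s+1$ factors are pairwise coprime in $\bar\Q[q]$, so they cannot all
  divide the nonzero polynomial $a_F$, whose degree is less than $\deg F$.
  By \eqref{eq:family}, one of them detects $a$.  By the choice of $k$ it is
  some $\Phi_{m_i}$, and so $\tau^R_{S,T}(a)\neq0$.

  If $R$ consists of algebraic integers, then no prime $p$ is a unit, and
  Lemma~\ref{lem:primes} shows that $R$ is $p$-adically separated for all
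  $p$.  So $\N$ is connected, and we can take $n=1$.
\end{proof}

The value of $a\in\RqS$ at a root of unity $\zeta$ of order $m\in S$ is
$a(\zeta)=a_{\Phi_m}(\zeta)$.

\begin{corollary}
  \label{cor:values}
  Let $R$, $S$ and $T$ be as in Theorem~\ref{thm:tau}, and suppose that
  $\Phi_m$ is irreducible over the fraction field of $R$ for each $m\in T$.
  If $a\in\RqS$ vanishes at one root of unity of each order $m\in T$, then
  $a=0$.

  In particular, an element of $\ZqN$ that vanishes at infinitely many roots
  of unity of prime power order is zero.
\end{corollary}

\begin{proof}
  For $m\in T$, the polynomial $a_{\Phi_m}$ shares a root with the
  irreducible polynomial $\Phi_m$ and has smaller degree, so it is zero.
  Apply Theorem~\ref{thm:tau}.
\end{proof}

For $\ZqN$ the condition on $T$ is also necessary; see \cite[Section
1.2]{H2}.

\section{Remarks}
\label{sec:remarks}

\subsection{Coefficients in a module}

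The proofs of Lemma~\ref{lem:exchange} and Theorems \ref{thm:monic} and
\ref{thm:rho} never multiply two remainders.  They therefore apply when the
$a_F$ have coefficients in an $R$-module $A$.  One reduces the $a_F$ modulo
$JA$, and takes separatedness to mean $\bigcap_jI^jA=0$.  This gives the
result of \cite[Section 7.3]{H}.

\subsection{The hypotheses of Corollary \ref{cor:values}}

In \cite[Theorem 6.3]{H}, the conclusion of Corollary~\ref{cor:values} is
stated without assuming that $S$ is connected or that the $\Phi_m$ are
irreducible.  Neither assumption can simply be dropped.

First take $R=\Z$, $T=\{1,5,5^2,\ldots\}$ and $S=T\cup\{6\}$.  In
$\Z[q]/(\Phi_6)$ we have $q^6=1$ and $q(1-q)=1$, so
$q^{5^e}-1=q^{\pm1}-1$ is a unit.  Hence $(\Phi_6,\Phi_{5^e})=(1)$ for all
$e$, and $\Z[q]^S=\Z[q]^{\{6\}}\times\Z[q]^T$.  The element $(1,0)$ vanishes
at every root of unity with order in $T$.

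Next let $R$ be the ring of all algebraic integers, and let $S=\N$.  Recall
that if $\xi$ is a root of unity of order $2^e>1$, then $(1-\xi)^{2^{e-1}}$
is $2$ times a unit.  For $k\ge1$ choose $\zeta_k$ of order $2\cdot8^k$, and
put $\pi_k=(1-\zeta_k)(1-\zeta_k^2)\cdots(1-\zeta_k^k)$.  The factor
$1-\zeta_k^j$ is a unit times $(1-\zeta_k)^w$, where $w\le k$ is the largest
power of $2$ dividing $j$.  So $\pi_k$ divides $(1-\zeta_k)^{k^2}$, and
$\pi_k^{2^k}$ divides $2$ because $k^22^k\le8^k$.  Since
$\sum_{k\ge1}2^{-k}=1$, it follows that $\pi_1\cdots\pi_l$ divides $2$ in $R$
for every $l$.  The polynomials
\[
  P_l=2\prod_{k=1}^l\Bigl(1-\frac{(q)_k}{\pi_k}\Bigr)
\]
therefore lie in $R[q]$ and satisfy $P_l-P_{l-1}\in(q)_lR[q]$.  Their limit
$a\in R[q]^\N$ has $a(1)=2$, but $a(\zeta_k)=0$ for all $k$.  This element
also shows that \cite[Theorem 6.5]{H} needs a further hypothesis.  Neither
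example affects the results of \cite{H} on $\ZqN$.

\end{document}
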